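\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Local limit theorem for a time-inhomogeneous random walk
on a semisimple Lie group}
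\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bougerol's local limit theorem describes the visits to a compact set of
a random walk with i.i.d.\ steps on a non-compact semisimple Lie group.
Several limit theorems for the norm of a product of random matrices are
now known for steps with different laws. We extend Bougerol's theorem to
this setting. Under uniform assumptions, the probability of a visit at
time $n$ is of order $n^{-d/2}$ times the norm of the associated
convolution operator, where $d$ is the pseudo-dimension of the group,
and we give its exact asymptotics. The step laws may vary arbitrarily
within large classes of absolutely continuous or of singular measures.
In particular, a random environment in time leaves the exponent $d/2$
unchanged. On the affine group, in contrast, it changes the exponent.
\end{abstract}

\section{Introduction}

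Let $G$ be a non-compact connected semisimple Lie group with finite
center, and let $(\mu_n,n\geq1)$ be probability measures on $G$. The
time-inhomogeneous random walk with step laws $(\mu_n)$ is the product
\[
  X_n=g_1g_2\cdots g_n,
\]
where the $g_k$ are independent and $g_k$ has law $\mu_k$. We put
$\mu_{k,n}=\mu_{k+1}*\cdots*\mu_n$, so that $X_n$ has law $\mu_{0,n}$.
We study the restriction of this law to a fixed compact set as
$n\to\infty$.

Suppose first that all steps have the same law $\mu$, with a second
moment and with support generating a dense semigroup. Under a
non-singularity assumption, Bougerol \cite{Bou81} proved that
\begin{equation}\label{eq:bougerol}
  \lim_{n\to\infty}\rho^{-n}n^{d/2}\,\E f(X_n)=\int_G f(g)\psi(g)\,dg,
  \qquad f\in C_c(G),
\end{equation}
for some $\rho<1$ and some positive function $\psi$. The integer $d$
depends only on $G$, and equals $k^2-1$ for $\mathrm{SL}_k(\R)$. Kogler
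\cite{Kog} obtained the analogous statement on the symmetric space
whenever a certain boundary operator is quasicompact. Thanks to the
spectral gap results of Bourgain \cite{Bourgain} and of Boutonnet, Ioana
and Salehi Golsefidy \cite{BISG}, this applies to some finitely
supported measures. Lalley \cite{Lal} and Gou\"ezel \cite{Gou} proved
counterparts of \eqref{eq:bougerol} on free and hyperbolic groups.

The theory for non-identically distributed steps is more recent.
Exponential growth of the norm of a matrix product was proved by
Goldsheid \cite{Gol} and by Gorodetski and Kleptsyn \cite{GK}.
Gorodetski, Kleptsyn and Monakov \cite{GKM} proved a central limit
theorem in $\mathrm{SL}_2(\R)$, and suggested that much of the limit
theory of random walks on groups should hold without stationarity.
Hafouta \cite{Haf25,Haf26} obtained rates of convergence, Edgeworth
expansions and a local limit theorem for the logarithm of the norm of
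the product applied to a vector. These results describe the walk near
its typical distance from the origin, which is of order $n$. A visit to
a compact set is exponentially unlikely, and we know of no earlier
version of \eqref{eq:bougerol} for general varying step laws.

We prove such a version here, with the same exponent $d/2$. This
stability is not a general feature of polynomial corrections. The return
exponent of a centered walk on the affine group is $3/2$ \cite{LP}, as
for $\mathrm{SL}_2(\R)$. It comes from a ballot theorem, and Mallein and
Mi\l{}o\'s \cite{MM18,MM19} showed that a random environment in time
changes the ballot exponent. We deduce in Appendix~\ref{sec:affine} that
it changes the return exponent of the affine group too.

\paragraph*{Notation and assumptions.}
Fix an Iwasawa decomposition $G=K\exp(\fa)N$. Let $M$ be the centralizer
of $\fa$ in $K$, let $W$ be the Weyl group, and let $\Sigma$ be the set
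of indivisible positive roots. The pseudo-dimension of $G$ is
\[
  d=\dim\fa+2\,\#\Sigma .
\]
We write $dg$ for a Haar measure and $|g|$ for the distance from $K$ to
$gK$ in the symmetric space. The balls $B_R=\{g:|g|\leq R\}$ are
compact, symmetric and $K$-bi-invariant.

Set $P=M\exp(\fa)N$ and $\Omega=G/P$, and let $m$ be the $K$-invariant
probability measure on $\Omega$. We denote by $\|\cdot\|$ Hilbert and
operator norms, and by $\|\cdot\|_1$ the norm of $L^1(m)$. The group acts
unitarily on $L^2(m)$ by
\[
  \pi_0(g)u(\omega)=J_g(\omega)\,u(g^{-1}\omega),
  \qquad J_g=\left(\frac{d\,g_*m}{dm}\right)^{1/2}.
\]
For a unitary representation $\pi$ we write
$\pi(\mu)=\int\pi(g)\mu(dg)$, and we put $S_{k,n}=\pi_0(\mu_{k,n})$.

We call a probability measure $\kappa$ on $G$ \emph{expanding} if it is
symmetric, has compact support, and there is a constant $C$ such that
$\kappa\leq C\,\kappa*\kappa$ and
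\begin{equation}\label{eq:lsg}
  \int_{B_1}|f(x)-\bar f|^2dx
  \leq C\int\!\!\int_{B_1}|f(g^{-1}x)-f(x)|^2dx\,\kappa(dg),
  \qquad f\in L^2_{\mathrm{loc}}(G).
\end{equation}
Here $\bar f$ is the average of $f$ over $B_1$. Inequality
\eqref{eq:lsg} is the local spectral gap property of \cite{BISG}. The
uniform law on $B_2$ is the simplest expanding measure.

We make three assumptions. The first is uniform integrability of the
second moments:
\begin{equation}\label{eq:moment}
  \lim_{R\to\infty}\sup_{n}\int_{|g|>R}|g|^2\mu_n(dg)=0.
\end{equation}
The second is ellipticity. There are $r\geq1$, $c_0>0$ and an expanding
measure $\kappa$ such that
\begin{equation}\label{eq:elliptic}
  \mu_{k,k+r}\geq c_0\kappa\qquad\text{for all }k\geq0.
\end{equation}
The third replaces quasicompactness. Consider the cones
$\calC_A=\{u\in L^2(m):u\geq0,\ \|u\|\leq A\|u\|_1\}$. We assume that,
for the same $r$ and some $A\geq1$,
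\begin{equation}\label{eq:cone}
  S_{k,k+r}\,\calC_{2A}\subset\calC_A
  \quad\text{and}\quad
  S_{k,k+r}^*\,\calC_{2A}\subset\calC_A\qquad\text{for all }k\geq0.
\end{equation}
Corollaries \ref{cor:density} and \ref{cor:singular} give concrete
sufficient conditions.

The \emph{data} are $G$, $\kappa$, $r$, $c_0$, $A$ and a rate of
convergence in \eqref{eq:moment}. The positive constants $c,C$, the
constants implicit in $\asymp$ and $O(\cdot)$, and the rates in
$o(\cdot)$ depend on the sequence $(\mu_n)$ only through the data.

Finally, let $\varphi_\xi$, $\xi\in\fa^*$, be the spherical functions and
let $\Pl$ be the spherical Plancherel measure. Both are recalled in
Section~\ref{sec:major}. With $X_n'$ an independent copy of $X_n$, we
define
\[
  Z_n=\E\varphi_0(X_n),\qquad
  a_n=\int_{|\xi|\leq1}\E\varphi_\xi(X_n)\,\Pl(d\xi),\qquad
  \psi_n(g)=\frac{\E\varphi_0(X_ng^{-1}X_n')}{Z_n^2}.
\]

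\begin{theorem}\label{thm:main}
Assume \eqref{eq:moment}, \eqref{eq:elliptic} and \eqref{eq:cone}. For
every $f\in C_c(G)$,
\begin{equation}\label{eq:main}
  \E f(X_n)=a_n\left(\int_Gf(g)\psi_n(g)\,dg+o(1)\right)
  \qquad\text{as }n\to\infty.
\end{equation}
Moreover, for all large $n$ we have $\psi_n\asymp1$ on any given compact
set, and
\[
  a_n\asymp n^{-d/2}Z_n\asymp n^{-d/2}\|S_{0,n}\|.
\]
\end{theorem}

The number $\|S_{0,n}\|$ is the norm of convolution by $\mu_{0,n}$ on
$L^2(G)$, see \cite{Gui}. It takes the place of $\rho^n$ in
\eqref{eq:bougerol}. The profile $\psi_n$ depends on the last steps of
the walk, so we do not expect it to converge in general. For a constant
sequence, \eqref{eq:main} reduces to \eqref{eq:bougerol}, see
Remark~\ref{rem:constant}.

\begin{corollary}\label{cor:density}
Assume \eqref{eq:moment}. Suppose that for some $r_0\geq1$ the measures
$\mu_{k,k+r_0}$ have densities $f_k$ such that
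\[
  \lim_{R\to\infty}\sup_k\int_{\{f_k>R\}}f_k(g)\,dg=0,
\]
and that all the $f_k$ are bounded below by the same positive constant
on a fixed neighborhood of the identity. Then the assumptions of
Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{corollary}\label{cor:singular}
Let $G$ be simple. Let $\Gamma$ be a dense subgroup such that
$\mathrm{Ad}(\Gamma)$ has algebraic entries in some basis of the Lie
algebra. There is a finitely supported probability measure $\mu_*$ on
$\Gamma$ such that the assumptions of Theorem~\ref{thm:main} hold for
\[
  \mu_n=\tfrac{19}{20}\mu_*+\tfrac1{20}\beta_n,
\]
for every sequence $(\beta_n)$ of probability measures on $G$ satisfying
\eqref{eq:moment}.
\end{corollary}

The theorem is uniform in the sequence of laws, so it applies to each
realization of a random environment. We write $\P_\mu$ for the law of
the walk given $(\mu_n)$.

\begin{corollary}\label{cor:quenched}
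Let $(\mu_n)$ be a stationary random sequence that satisfies
\eqref{eq:moment}--\eqref{eq:cone} almost surely, with non-random data.
There is a constant $\chi$ such that, for every compact set $U$ with
non-empty interior,
\[
  \E\left[\log\P_\mu(X_n\in U)\right]=-\chi n-\frac d2\log n+O(1)
  \qquad\text{as }n\to\infty.
\]
\end{corollary}

As in \cite{Bou81,Kog}, the proof starts from the Plancherel formula and
shows that only the spherical representations $\pi_\xi$ with
$|\xi|=O(n^{-1/2})$ contribute. For a single measure, the other
representations are discarded by comparing spectral radii, see also
\cite{CG}. Such a comparison does not control products of different
operators. We show instead that Herz's majorization inequality loses a
definite fraction over every long enough block of steps. Near equality
would produce an almost invariant vector-valued function on $G$, and we
rule this out with \eqref{eq:lsg}.

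For small $\xi$, the operator $\pi_\xi(\mu_{0,n})$ is close to $S_{0,n}$
times a Gaussian characteristic function. The mean of this Gaussian is a
sum of $n$ terms that depend on the step laws. The symmetry of the
spherical functions under $W$ forces it to be $o(n^{1/2})$, for every
sequence of laws. The affine group has no such symmetry.

Section~\ref{sec:major} collects the tools from representation theory.
Section~\ref{sec:gap} proves the estimates on products of operators.
Theorem~\ref{thm:main} and its corollaries are proved in
Section~\ref{sec:llt}.

\section{The majorization principle}\label{sec:major}

Let $\sigma$ be a unitary representation of $P$ on a separable Hilbert
space $\calH$. A \emph{$\sigma$-field} is a measurable map
$F:G\to\calH$ such that $F(xy)=\sigma(y)^{-1}F(x)$ for $y\in P$. Its
pointwise norm $|F|$ is a function on $\Omega$, and we require that
$\|F\|^2=\int|F|^2dm$ be finite. The representation induced by $\sigma$
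is the unitary representation on $\sigma$-fields given by
\[
  \pi(g)F=J_g\,\tau(g)F,\qquad\text{where }\tau(g)F(x)=F(g^{-1}x).
\]
The triangle inequality gives Herz's majorization principle \cite{Herz}:
for every probability measure $\mu$,
\begin{equation}\label{eq:herz}
  |\pi(\mu)F|\leq\pi_0(\mu)|F|.
\end{equation}
The function $J$ is continuous and positive on $G\times\Omega$, and
$J_g=1$ for $g\in K$. We often use that, for $g$ in a fixed ball,
$J_g\asymp1$ and $m(gY)\asymp m(Y)$ for all measurable
$Y\subset\Omega$.

Two choices of $\sigma$ are needed. By induction in stages, the regular
representation of $P$ induces the left regular representation $\lambda$
of $G$. For $\xi\in\fa^*$, let $\sigma_\xi$ be the character that is
trivial on $MN$ and maps $e^H$ to $e^{\ii\xi(H)}$. It induces the
spherical principal series representation $\pi_\xi$. Restricting fields
to $K$ realizes $\pi_\xi$ on $L^2(m)$ as
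\begin{equation}\label{eq:pixi}
  \pi_\xi(g)u(\omega)=e^{-\ii\xi(H_g(\omega))}\,\pi_0(g)u(\omega),
  \qquad |H_g(\omega)|\leq|g|.
\end{equation}
Here, for $x\in K$, $H_g(xP)\in\fa$ is the Iwasawa projection of
$g^{-1}x$. The spherical function is
$\varphi_\xi(g)=\scal{\pi_\xi(g)1}{1}$.

The following facts are classical, see \cite[Chapter IV]{Hel}. We have
\begin{equation}\label{eq:weyl}
  \varphi_{w\xi}=\varphi_\xi\quad(w\in W),\qquad\sum_{w\in W}w\xi=0.
\end{equation}
The spherical Plancherel measure, viewed as a $W$-invariant measure on
$\fa^*$, has density $b(\xi)\prod_{\alpha\in\Sigma}\scal\alpha\xi^2$,
where $b$ is continuous, positive and even. In particular $a_n$ is real,
and
\begin{equation}\label{eq:volume}
  \Pl(|\xi|\leq t)\asymp t^d\qquad\text{for }0<t\leq1.
\end{equation}
For $f\in C_c(G)$, the operator $\pi_\xi(f)$ has a kernel that is jointly
continuous in $\xi$ and in its two arguments. Hence
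$\xi\mapsto\pi_\xi(f)$ is continuous in the Hilbert--Schmidt norm.

Let $V_0\subset L^2(G)$ be the orthogonal complement of all the left
translates of left $K$-invariant functions, and let $\Pi_0$ be the
projection onto $V_0$. This subspace is invariant and has no non-zero
$K$-fixed vector. The $\pi_\xi$ are irreducible \cite{Kos}, and they
make up the part of the Plancherel decomposition that has $K$-fixed
vectors. Thus, for $f_1,f_2\in C_c(G)$,
\begin{equation}\label{eq:plancherel}
  \scal{\lambda(\mu)f_1}{f_2}
  =\int_{\fa^*}\scal{\pi_\xi(\mu)\pi_\xi(f_1)}{\pi_\xi(f_2)}_{\HS}\,
  \Pl(d\xi)+\scal{\lambda(\mu)\Pi_0f_1}{\Pi_0f_2}.
\end{equation}
We need no description of $V_0$.

We now apply \eqref{eq:lsg} to fields. For a field $\Theta$, put
\[
  \calD(\Theta)^2=\int\|\tau(g)\Theta-\Theta\|^2\kappa(dg),
  \qquad\Theta^K=\int_K\pi(y)\Theta\,dy,
\]
where $dy$ is the Haar probability measure of $K$.

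\begin{lemma}\label{lem:poincare}
There is $C$, depending only on $G$ and $\kappa$, such that
\begin{enumerate}
\item[(a)] $\|\Theta-\Theta^K\|\leq C\calD(\Theta)$ for every $\sigma$
and every $\sigma$-field $\Theta$;
\item[(b)] $\|\Theta\|\leq C\calD(\Theta)$ for every $|\xi|\geq1$ and
every $\sigma_\xi$-field $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image in $\Omega$ of the Haar measure on a ball is $K$-invariant, so
it is a multiple of $m$. Apply \eqref{eq:lsg} to the coordinates of
$\Theta$ in an orthonormal basis and sum. This gives $z\in\calH$ with
\[
  \int_{B_1}|\Theta(x)-z|^2dx\leq C\calD(\Theta)^2.
\]
Since $KB_1=B_1$, the same bound holds for $\tau(y)\Theta$ with
$y\in K$. Therefore $\|\tau(y)\Theta-\Theta\|\leq C\calD(\Theta)$, and
averaging over $y$ proves (a).

For (b), choose $H\in\fa$ with $|H|\leq1/2$ and $\xi(H)=1/2$. Then
$B_{1/2}e^H\subset B_1$ and $\Theta(xe^H)=e^{-\ii/2}\Theta(x)$. As $G$
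is unimodular,
\[
  |e^{-\ii/2}-1|^2\int_{B_{1/2}}|\Theta(x)|^2dx
  \leq4\int_{B_1}|\Theta(x)-z|^2dx.\qedhere
\]
\end{proof}

For trivial $\sigma$, part (a) bounds the variance under $m$ of a
function $\Theta$ on $\Omega$.

\section{Spectral gap along a sequence of step laws}\label{sec:gap}

In this section we assume \eqref{eq:elliptic} and \eqref{eq:cone}. We
group the steps into blocks $\nu_j=\mu_{(j-1)r,jr}$ for $j\geq1$, and we
set $\nu_j=\nu_1$ for $j\leq0$. We write
$\nu_{j,k}=\nu_{j+1}*\cdots*\nu_k$, and $h\otimes\ell$ for the operator
$u\mapsto\scal u\ell h$.

A family of non-negative functions on $\Omega$ is \emph{uniformly
positive} if it is bounded in $L^2(m)$ and $m(u<\epsilon)\to0$ as
$\epsilon\to0$, uniformly over its members $u$. For all the families
below, the bound and the rate depend only on the data.

\begin{theorem}\label{thm:gap}
There are numbers $\rho_j\asymp1$ and a uniformly positive family of
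functions $h_j,\ell_j\in\calC_A$, $j\in\Z$, such that the operators
$T_j=\pi_0(\nu_j)/\rho_j$ satisfy
\begin{equation}\label{eq:eigen}
  T_jh_j=h_{j-1},\qquad T_j^*\ell_{j-1}=\ell_j,\qquad
  \scal{h_j}{\ell_j}=1.
\end{equation}
Write $T_{j,k}=T_{j+1}\cdots T_k$ and
$\rho_{j,k}=\rho_{j+1}\cdots\rho_k$. For all $j\leq k$ and
$\xi\in\fa^*$,
\begin{align}
  \|T_{j,k}-h_j\otimes\ell_k\|&\leq Ce^{-c(k-j)},\label{eq:rankone}\\
  \|\pi_\xi(\nu_{j,k})\|
  &\leq C\rho_{j,k}\,e^{-c(k-j)\min(1,|\xi|^2)},\label{eq:twisted}\\
  \|\lambda(\nu_{j,k})\Pi_0\|
  &\leq C\rho_{j,k}\,e^{-c(k-j)}.\label{eq:nonspherical}
\end{align}
\end{theorem}

The step laws may be singular, so we work with lower bounds that hold
outside sets of small measure. Averaging preserves such bounds. Indeed,
let $\beta$ be a probability measure with $\beta(B_R)\geq1/2$, and let
$u\geq0$. Markov's inequality, applied to
$\omega\mapsto\beta\{g\in B_R:u(g^{-1}\omega)<\epsilon\}$, gives
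\begin{equation}\label{eq:average}
  m\left(\omega:\int_{B_R}u(g^{-1}\omega)\,\beta(dg)<\frac\epsilon4\right)
  \leq C_R\,m(u<\epsilon).
\end{equation}
The next lemma produces these bounds. It uses Moser's device \cite{Mos}
of applying a Poincar\'e inequality to the logarithm of a supersolution.

\begin{lemma}\label{lem:positive}
For every $\delta>0$ there are $p\geq1$ and $\epsilon>0$ such that
\[
  m\big(\pi_0(\nu_{j,j+p})u<\epsilon\|u\|_1\big)\leq\delta
  \qquad\text{for all }j\in\Z,\ u\in\calC_{2A}.
\]
The same holds with $\pi_0(\nu_{j,j+p})^*$ in place of
$\pi_0(\nu_{j,j+p})$.
\end{lemma}

\begin{proof}
Let $\calK u(\omega)=\int u(g^{-1}\omega)\kappa(dg)$. By
\eqref{eq:elliptic} and the symmetry of $\kappa$, both $\pi_0(\nu_j)$ and
its adjoint dominate $c\calK$ on non-negative functions. It is therefore
enough to bound $\calK^pu$ from below. Assume $\|u\|_1=1$. By the
Paley--Zygmund inequality, the set $Y=\{u\geq1/2\}$ satisfies
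\begin{equation}\label{eq:pz}
  m(Y)\geq\frac1{16A^2}.
\end{equation}
For $\eta>0$, put
\[
  v=\eta+\sum_{i\geq0}2^{-i}\calK^i\mathbf 1_Y,\qquad
  \Delta(\omega,g)=\log v(g^{-1}\omega)-\log v(\omega).
\]
We have $\calK v\leq2v$, and $x^2\leq e^x$ for $x\geq0$. Hence the
integral of $\Delta_+^2$ under $m\otimes\kappa$ is at most $2$. The map
$(\omega,g)\mapsto(g^{-1}\omega,g^{-1})$ changes the sign of $\Delta$ and
distorts $m\otimes\kappa$ by a bounded factor. It follows that
$\calD(\log v)\leq C$.

By Lemma~\ref{lem:poincare}(a), $\log v$ has variance at most $C$. Since
$\log v\geq0$ on $Y$, \eqref{eq:pz} shows that its mean is at least
$-C$. Chebyshev's inequality gives $\epsilon_1>0$, depending only on
$\delta$ and the data, with $m(v<2\epsilon_1)\leq\delta$. Let $\eta\to0$,
and choose $p$ with $2^{1-p}\leq\epsilon_1$. We obtain
\[
  m\Big(\sum_{i=0}^{p-1}\calK^i\mathbf 1_Y<\epsilon_1\Big)\leq\delta.
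\]
By \eqref{eq:average}, $\sum_{i=1}^p\calK^i\mathbf 1_Y\geq\epsilon_1/4$
outside a set of measure $C\delta$. As $\kappa\leq C\kappa*\kappa$ and
$\mathbf 1_Y\leq2u$, this sum is at most $C_p\calK^pu$. Replacing
$\delta$ by $\delta/C$ finishes the proof.
\end{proof}

We can now construct the objects in Theorem~\ref{thm:gap}.

\begin{proof}[Proof of \eqref{eq:eigen}]
The set $\{u\in\calC_A:\int u\,dm=1\}$ is convex and weakly compact in
$L^2(m)$. On it we have $c\leq\int\pi_0(\nu_j)u\,dm\leq A$. By
\eqref{eq:cone}, the map
\[
  u\mapsto\frac{\pi_0(\nu_j)u}{\int\pi_0(\nu_j)u\,dm}
\]
is then a weakly continuous self-map of this set. The same holds for the
adjoints. An inverse limit of non-empty compact Hausdorff spaces is
non-empty. So the set contains sequences $(\hat h_j)$ and $(\ell_j)$,
indexed by $\Z$, such that $\pi_0(\nu_j)\hat h_j$ is proportional to
$\hat h_{j-1}$ and
\[
  \pi_0(\nu_j)^*\ell_{j-1}=\rho_j\ell_j,\qquad c\leq\rho_j\leq A.
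\]
Both sequences are uniformly positive by Lemma~\ref{lem:positive}.
Together with \eqref{eq:pz}, this gives
\begin{equation}\label{eq:mass}
  \scal u{\ell_j}\asymp\|u\|\asymp\|u\|_1\qquad\text{for }u\in\calC_{2A}.
\end{equation}
The functions $h_j=\hat h_j/\scal{\hat h_j}{\ell_j}$ are therefore
uniformly positive. They satisfy \eqref{eq:eigen}, because
$\scal{T_jh_j}{\ell_{j-1}}=\scal{h_j}{\ell_j}=1$.
\end{proof}

We call $\scal u{\ell_k}$ the \emph{mass} of $u$ at time $k$. It is
conserved: $\scal{T_{j,k}u}{\ell_j}=\scal u{\ell_k}$. Any $u\in L^2(m)$
is dominated by $|u|+\|u\|\in\calC_2$, so \eqref{eq:cone} and
\eqref{eq:mass} give
\begin{equation}\label{eq:bounded}
  \|T_{j,k}\|\leq C.
\end{equation}
We also note that
\begin{equation}\label{eq:half}
  u\in\calC_A\ \text{ and }\ u/2\leq u'\leq u
  \quad\Longrightarrow\quad u'\in\calC_{2A}.
\end{equation}
The rank-one approximation follows from a coupling argument of Doeblin
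type.

\begin{proof}[Proof of \eqref{eq:rankone}]
Take $p$ from Lemma~\ref{lem:positive} with $\delta=1/4$. Let
$u,v\in\calC_{2A}$ both have mass $1$ at time $k$, and write
$T=T_{k-p,k}$. Each of $Tu$, $Tv$ and $\ell_{k-p}$ is at least $c$
outside a set of measure $1/4$. Hence $y=\frac12\min(Tu,Tv)$ has mass at
least $c$ at time $k-p$. By \eqref{eq:half}, $Tu-y$ and $Tv-y$ belong to
$\calC_{2A}$. They have the same mass, which is at most $1-c$, and their
difference is $T(u-v)$.

Iterating, and using \eqref{eq:mass} and \eqref{eq:bounded}, we get
$\|T_{j,k}(u-v)\|\leq Ce^{-c(k-j)}$. We choose $v=h_k$. By homogeneity,
\[
  \|T_{j,k}u-\scal u{\ell_k}h_j\|\leq Ce^{-c(k-j)}\|u\|,
  \qquad u\in\calC_{2A}.
\]
A real $u\in L^2(m)$ is the difference of the two elements $u_++\|u\|$
and $u_-+\|u\|$ of $\calC_2$. This proves \eqref{eq:rankone}.
\end{proof}

It remains to measure the loss in \eqref{eq:herz}. We treat two cases
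together:
\begin{enumerate}
\item[(I)] $\pi=\lambda$, realized on fields, $V=V_0$ and $t=1$;
\item[(II)] $\pi=\pi_\xi$ with $\xi\neq0$, $V$ is the space of all
$\sigma_\xi$-fields, and $t=\min(1,|\xi|)$.
\end{enumerate}

\begin{lemma}\label{lem:loss}
There are $p\geq1$ and $c>0$, depending only on the data, with the
following property. In both cases, if $k\in\Z$, $F\in V$,
$u\in\calC_{2A}$ and $|F|\leq u$, then
\[
  \big\langle|\pi(\nu_{k-p,k})F|,\ell_{k-p}\big\rangle
  \leq(1-ct^2)\,\rho_{k-p,k}\,\scal u{\ell_k}.
\]
\end{lemma}

\begin{proof}
Assume $\scal u{\ell_k}=1$. Let $\delta\in(0,1/2)$, to be chosen small at
the end. The constants $C$ in this proof do not depend on $\delta$.

Let $p-2$ be the integer given by Lemma~\ref{lem:positive} for $\delta$,
and put $j=k-p+2$. Replace $u$ by $T_{j,k}u$ and $F$ by
$\pi(\nu_{j,k})F/\rho_{j,k}$. We still have $F\in V$ and $|F|\leq u$.
In addition, for some $\epsilon=\epsilon(\delta)>0$,
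\[
  u\in\calC_A,\qquad\scal u{\ell_j}=1,\qquad
  m(u<\epsilon)\leq\delta,\qquad m(\ell_{j-2}<\epsilon)\leq\delta.
\]
Two blocks remain. Set $\nu=\nu_{j-2,j}\geq c_0^2\,\kappa*\kappa$ and
$L=\pi_0(\nu)u-|\pi(\nu)F|\geq0$. Since
$\scal{\pi_0(\nu)u}{\ell_{j-2}}=\rho_{j-2,j}\leq A^2$, it suffices to
prove that
\begin{equation}\label{eq:goal}
  \scal L{\ell_{j-2}}\geq\epsilon^2\delta^3t^2.
\end{equation}
Suppose that this fails. We first show that the field $\Theta=F/u$,
defined as $0$ where $u=0$, is almost invariant and has norm almost $1$.

Choose a field $\Theta'$ with $|\Theta'|=1$ and
$\pi(\nu)F=|\pi(\nu)F|\,\Theta'$. Where $\pi(\nu)F$ vanishes, any unit
field will do; such fields exist because $G\to\Omega$ has a Borel
section. As $|\Theta|\leq1$,
\begin{align*}
  L(\omega)&=\int J_g(\omega)u(g^{-1}\omega)
  \big(1-\mathrm{Re}\scal{\tau(g)\Theta}{\Theta'}_{\calH}(\omega)\big)
  \,\nu(dg)\\
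  &\geq\frac12\int J_g(\omega)u(g^{-1}\omega)\,
  |\tau(g)\Theta-\Theta'|^2(\omega)\,\nu(dg).
\end{align*}
Under $m\otimes(\kappa*\kappa)$, we have $\ell_{j-2}(\omega)\geq\epsilon$
and $u(g^{-1}\omega)\geq\epsilon$ outside a set of measure $C\delta$. The
failure of \eqref{eq:goal} and Markov's inequality then give
\[
  \big(m\otimes(\kappa*\kappa)\big)
  \big(|\tau(g)\Theta-\Theta'|>\delta t\big)\leq C\delta.
\]

Let $(\omega,g,g')$ have law $m\otimes\kappa\otimes\kappa$. The laws of
$g'$ and of $g'g$ are both dominated by $C\kappa*\kappa$. So, with
probability at least $1-C\delta$, both $\tau(g')\Theta$ and
$\tau(g'g)\Theta$ are within $\delta t$ of $\Theta'$ at $\omega$. On this
event, at the point $g'^{-1}\omega$, we have
$|\tau(g)\Theta-\Theta|\leq2\delta t$ and $|\Theta|\geq1-\delta t$. This
point is independent of $g$, and its law dominates $m/C$. Therefore
\begin{equation}\label{eq:almost}
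  (m\otimes\kappa)\big(|\tau(g)\Theta-\Theta|>2\delta t\big)\leq C\delta,
  \qquad m\big(|\Theta|<1-\delta t\big)\leq C\delta.
\end{equation}

In case (I), \eqref{eq:almost} gives $\calD(\Theta)\leq C\sqrt\delta$.
Since $V$ has no $K$-fixed vector, $F^K=0$, and so
$\scal F{\Theta^K}=0$. Lemma~\ref{lem:poincare}(a) yields
\[
  \int u|\Theta|^2dm=\scal F{\Theta-\Theta^K}\leq C\sqrt\delta\,\|u\|.
\]
On the other hand, by \eqref{eq:almost} and the Cauchy--Schwarz
inequality,
\[
  \int u|\Theta|^2dm
  \geq(1-\delta)^2\big(\|u\|_1-C\sqrt\delta\,\|u\|\big)
  \geq(1-\delta)^2\big(A^{-1}-C\sqrt\delta\big)\|u\|.
\]
For small $\delta$ these two bounds are incompatible.

In case (II), the field $\Theta$ is complex-valued. Let
$s=\lceil1/t\rceil\leq2/t$. Then $\Theta^s$ is a $\sigma_{s\xi}$-field,
and $|s\xi|\geq1$. The map $z\mapsto z^s$ is $s$-Lipschitz on the unit
disc. By \eqref{eq:almost}, outside sets of measure $C\delta$,
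\[
  |\tau(g)\Theta^s-\Theta^s|\leq4\delta,\qquad|\Theta^s|\geq1-2\delta.
\]
Thus $\calD(\Theta^s)^2\leq C\delta$ and $\|\Theta^s\|^2\geq1-C\delta$.
For $\delta$ small, independently of $\xi$, this contradicts
Lemma~\ref{lem:poincare}(b). Hence \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of \eqref{eq:twisted} and \eqref{eq:nonspherical}]
For $\xi=0$, use \eqref{eq:bounded}. Otherwise let $F\in V$, and start at
time $k$ with $u=|F|+\|F\|\in\calC_{2A}$, whose mass is at most $C\|F\|$.
With $p$ from Lemma~\ref{lem:loss}, set
\[
  F'=\frac{\pi(\nu_{k-p,k})F}{\rho_{k-p,k}},\qquad
  u'=\frac{T_{k-p,k}u+|F'|}2.
\]
By \eqref{eq:herz} and \eqref{eq:half}, we have
$|F'|\leq u'\in\calC_{2A}$. By Lemma~\ref{lem:loss}, the mass of $u'$ is
at most $1-ct^2/2$ times that of $u$. We repeat this step
$\lfloor(k-j)/p\rfloor$ times, and bound the remaining blocks with
\eqref{eq:herz} and \eqref{eq:bounded}. Then \eqref{eq:mass} gives
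$\|\pi(\nu_{j,k})F\|\leq C\rho_{j,k}e^{-ct^2(k-j)}\|F\|$.
\end{proof}

\section{Local limit theorem for the time-inhomogeneous random walk}
\label{sec:llt}

We now assume \eqref{eq:moment} as well, and write
$q=\lfloor n/r\rfloor$. The measures $\mu_{qr,n}$ are tight. By
\eqref{eq:average}, the functions $\ell_n'=S_{qr,n}^*\ell_q$ are thus
uniformly positive. By \eqref{eq:rankone},
\[
  S_{0,n}=\rho_{0,q}\big(h_0\otimes\ell_n'+O(e^{-cn})\big).
\]
Since $Z_n=\scal{S_{0,n}1}1$, it follows that
$Z_n\asymp\rho_{0,q}\asymp\|S_{0,n}\|$ for large $n$. It also follows
that, in $L^2(m)$,
\begin{equation}\label{eq:profiles}
  \bar h_n:=\frac{S_{0,n}1}{Z_n}=\frac{h_0}{\|h_0\|_1}+o(1),\qquad
  \bar\ell_n:=\frac{S_{0,n}^*1}{Z_n}=\frac{\ell_n'}{\|\ell_n'\|_1}+o(1),
\end{equation}
and that, in operator norm,
\begin{equation}\label{eq:S}
  S_{0,n}=Z_n\big(\bar h_n\otimes\bar\ell_n+o(1)\big).
\end{equation}
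By definition,
\[
  \psi_n(g)=Z_n^{-2}\scal{S_{0,n}\pi_0(g^{-1})S_{0,n}1}1
  =\scal{\bar h_n}{\pi_0(g)\bar\ell_n}.
\]
Uniform positivity and \eqref{eq:profiles} show that, for large $n$, we
have $\psi_n\leq C$ on $G$ and $\psi_n\geq c_R$ on $B_R$. Finally,
Theorem~\ref{thm:gap} gives
\begin{equation}\label{eq:tails}
  \|\pi_\xi(\mu_{0,n})\|\leq CZ_ne^{-cn\min(1,|\xi|^2)},\qquad
  \|\lambda(\mu_{0,n})\Pi_0\|\leq CZ_ne^{-cn}.
\end{equation}

\subsection{Gaussian approximation at small frequencies}

We use a sequential form of the Nagaev--Guivarc'h perturbation method;
see \cite{HK} for related constructions.

\begin{lemma}\label{lem:gauss}
There are real quadratic forms $Q_n$ on $\fa^*$, with
$|Q_n(\xi)|\leq Cn|\xi|^2$, such that for every fixed $R$,
\[
  \sup_{|\xi|\leq R/\sqrt n}
  \big\|\pi_\xi(\mu_{0,n})-e^{-Q_n(\xi)}S_{0,n}\big\|=o(Z_n).
\]
\end{lemma}

\begin{proof}
Put $T_j(\xi)=\pi_\xi(\nu_j)/\rho_j$ and
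$T_{j,k}(\xi)=T_{j+1}(\xi)\cdots T_k(\xi)$. By \eqref{eq:herz} and
\eqref{eq:bounded}, $\|T_{j,k}(\xi)\|\leq C$. The length $|g|$ is
subadditive, so the blocks $\nu_j$ satisfy \eqref{eq:moment}. Expanding
the exponential in \eqref{eq:pixi}, we get, uniformly in $j$,
\[
  T_j(\xi)=T_j+\ii T_j'(\xi)+T_j''(\xi)+o(|\xi|^2).
\]
Here $T_j'$ is linear in $\xi$ and $T_j''$ is quadratic. Their
coefficients are uniformly bounded real operators.

We first construct approximate eigenvectors. Given a bounded sequence
$(y_j)$ of real functions in $L^2(m)$, define
\[
  \alpha_j=\scal{y_j}{\ell_{j-1}},\qquad
  v_{j-1}=\sum_{k\geq j}T_{j-1,k-1}(y_k-\alpha_kh_{k-1}).
\]
By \eqref{eq:rankone}, the series converges. The sequences $(\alpha_j)$
and $(v_j)$ are real, linear in $(y_j)$, and bounded by
$C\sup_j\|y_j\|$. They solve
\begin{equation}\label{eq:cohom}
  T_jv_j+y_j=v_{j-1}+\alpha_jh_{j-1}.
\end{equation}
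Let $(\alpha_j,v_j)$ be this solution for $y_j=T_j'(\xi)h_j$. Let
$(\tilde\alpha_j,\tilde v_j)$ be the solution for
\[
  y_j=T_j''(\xi)h_j-T_j'(\xi)v_j+\alpha_jv_{j-1}.
\]
The first pair is linear in $\xi$, and the second is quadratic. Set
\[
  h_j(\xi)=h_j+\ii v_j+\tilde v_j,\qquad
  z_j(\xi)=1+\ii\alpha_j+\tilde\alpha_j.
\]
Comparing the terms of degree at most $2$ by means of \eqref{eq:cohom},
we find, uniformly in $j$,
\begin{equation}\label{eq:approx}
  T_j(\xi)h_j(\xi)=z_j(\xi)h_{j-1}(\xi)+o(|\xi|^2).
\end{equation}

From now on $|\xi|\leq R/\sqrt n$. All estimates are uniform on this
ball, with constants that may depend on $R$. Since
$|z_j(\xi)|=1+O(|\xi|^2)$, any product of at most $q$ of the $z_j(\xi)$
has modulus $\asymp1$. Telescoping \eqref{eq:approx} produces a total
error $o(q|\xi|^2)$. Thus
\[
  T_{0,q}(\xi)h_q=\Lambda(\xi)h_0+o(1),\qquad
  \Lambda(\xi)=\prod_{j=1}^qz_j(\xi)=e^{\ii\alpha(\xi)-Q_n(\xi)+o(1)},
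\]
where $\alpha=\sum_{j=1}^q\alpha_j$ is a real linear form and
$Q_n=-\sum_{j=1}^q(\tilde\alpha_j+\alpha_j^2/2)$.

For fixed $p$ we have $T_{q-p,q}(\xi)=T_{q-p,q}+o(1)$. By
\eqref{eq:rankone},
\[
  \|T_{0,q}(\xi)(I-h_q\otimes\ell_q)\|
  \leq C\|T_{q-p,q}(\xi)(I-h_q\otimes\ell_q)\|\leq Ce^{-cp}+o(1).
\]
As $p$ is arbitrary,
\[
  T_{0,q}(\xi)=\Lambda(\xi)\,h_0\otimes\ell_q+o(1)
  =\Lambda(\xi)T_{0,q}+o(1).
\]
We multiply on the right by
$\rho_{0,q}\pi_\xi(\mu_{qr,n})=\rho_{0,q}(S_{qr,n}+o(1))$ and obtain
\begin{equation}\label{eq:withdrift}
  \pi_\xi(\mu_{0,n})=\Lambda(\xi)S_{0,n}+o(Z_n).
\end{equation}

It remains to show that the drift $\alpha$ is negligible. By
\eqref{eq:withdrift},
\[
  \E\varphi_\xi(X_n)=Z_n\big(\Lambda(\xi)+o(1)\big).
\]
By \eqref{eq:weyl}, this implies $\Lambda(w\xi)=\Lambda(\xi)+o(1)$ for
each $w\in W$. Since $|\Lambda|\asymp1$, we deduce that
\[
  e^{\ii(\alpha(w\xi)-\alpha(\xi))}=1+o(1).
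\]
The values of the linear form $\alpha(w\xi)-\alpha(\xi)$ on the ball fill
an interval containing $0$. So this form is uniformly $o(1)$. Summing
over $w$ and using $\sum_ww\xi=0$ gives $\alpha(\xi)=o(1)$. The lemma now
follows from \eqref{eq:withdrift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\Phi_n(\xi)=\E\varphi_\xi(X_n)$. By \eqref{eq:tails} and
\eqref{eq:volume},
\begin{equation}\label{eq:annulus}
  \int_{R/\sqrt n<|\xi|\leq1}\|\pi_\xi(\mu_{0,n})\|\,\Pl(d\xi)
  \leq Ce^{-cR^2}Z_nn^{-d/2},\qquad R\geq0.
\end{equation}
Taking $R=0$ gives $a_n\leq CZ_nn^{-d/2}$. By Lemma~\ref{lem:gauss},
$\Phi_n=Z_n(e^{-Q_n}+o(1))$ on $\{|\xi|\leq R/\sqrt n\}$. The function
$e^{-Q_n}$ is positive, and it is at least $e^{-C}$ on
$\{|\xi|\leq1/\sqrt n\}$. Hence, for fixed $R\geq1$,
\[
  a_n\geq Z_nn^{-d/2}\big(c-Ce^{-cR^2}-o(1)\big).
\]
Choosing $R$ large proves that $a_n\asymp Z_nn^{-d/2}$.

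We first prove \eqref{eq:main} for $f(g)=\scal{\lambda(g)f_1}{f_2}$,
where $f_1,f_2\in C_c(G)$ are real. Then $\E f(X_n)$ is given by
\eqref{eq:plancherel} with $\mu=\mu_{0,n}$. The same formula with
$\mu=\delta_e$ shows that $\|\pi_\xi(f_i)\|_{\HS}$ is square integrable
under $\Pl$. By \eqref{eq:tails}, the subspace $V_0$ and the region
$|\xi|>1$ therefore contribute $O(Z_ne^{-cn})$. The region
$R/\sqrt n<|\xi|\leq1$ is controlled by \eqref{eq:annulus}.

On $\{|\xi|\leq R/\sqrt n\}$ we use Lemma~\ref{lem:gauss}, \eqref{eq:S}
and the continuity of $\pi_\xi(f_i)$. They show that the integrand equals
\[
  \Phi_n(\xi)\,
  \scal{(\bar h_n\otimes\bar\ell_n)\pi_0(f_1)}{\pi_0(f_2)}_{\HS}+o(Z_n).
\]
Since $\pi_0(f)=\pi_0(f_2)\pi_0(f_1)^*$, the scalar product here is
\[
  \scal{\pi_0(f_1)\pi_0(f_2)^*\bar h_n}{\bar\ell_n}
  =\scal{\bar h_n}{\pi_0(f)\bar\ell_n}=\int f\psi_n\,dg.
\]
We integrate, and use \eqref{eq:annulus} again to complete the integral
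of $\Phi_n$. This gives
\[
  \Big|\E f(X_n)-a_n\int f\psi_n\,dg\Big|
  \leq Z_nn^{-d/2}\big(C_fe^{-cR^2}+o(1)\big).
\]
Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{eq:main} for
such $f$.

Now let $f\in C_c(G)$ be any real function. Take $f_2=f$, and let $f_1$
run through an approximate identity. The functions
$\scal{\lambda(\cdot)f_1}{f}$ converge uniformly to $f$, and their
supports lie in a fixed compact set $U$. The indicator of $U$ is
dominated by a function of the type already treated, so
$\P(X_n\in U)=O(a_n)$. As $\psi_n\leq C$, formula \eqref{eq:main} passes
to the limit. \qed

\begin{remark}\label{rem:constant}
Suppose that $\mu_n=\mu$ for all $n$. By the Schauder--Tychonoff theorem,
$h_j$ and $\ell_j$ can be chosen independent of $j$. By
\eqref{eq:rankone}, they span eigenspaces of $\pi_0(\mu)^r$ and of its
adjoint. So they are eigenvectors of $\pi_0(\mu)$ and $\pi_0(\mu)^*$,
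with a common eigenvalue $\rho$. Then $\psi_n$ and $\rho^{-n}Z_n$
converge, and $Q_n=qQ$ for a fixed form $Q$. By dominated convergence,
$\rho^{-n}n^{d/2}a_n$ converges too. This is \eqref{eq:bougerol}.
\end{remark}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Let $\kappa$ be the uniform law on $B_2$. The density of $\kappa*\kappa$
is continuous and positive on $B_2$, so $\kappa\leq C\kappa*\kappa$.
Since $B_1B_1^{-1}\subset B_2$, the double integral in \eqref{eq:lsg} is
at least $c\int_{B_1}\int_{B_1}|f(y)-f(x)|^2dx\,dy$. Thus $\kappa$ is
expanding.

As $G$ is connected, a high convolution power of the indicator of a
bounded open neighborhood of the identity is bounded below on $B_2$.
Hence \eqref{eq:elliptic} holds for some multiple $r$ of $r_0$. Let $S$
be $S_{k,k+r}$ or its adjoint. By \eqref{eq:elliptic}, there is $b>0$
such that $\|Su\|_1\geq b\|u\|_1$ for all $u\geq0$.

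Restrict each of the $r/r_0$ densities that make up $\mu_{k,k+r}$ to the
part of $B_R$ where it is at most $R$. For $R$ large, independently of
$k$, this splits $\mu_{k,k+r}$ into two positive measures. The first has
mass at most $b/4$. The second is dominated by
$\eta=R\mathbf 1_{B_{rR}}dg$. The measure $\eta$ is symmetric and
$K$-bi-invariant, so $\pi_0(\eta)$ is a multiple of $1\otimes1$. For
$u\in\calC_{2A}$ we obtain
\[
  \|Su\|\leq\frac b4\|u\|+C\|u\|_1
  \leq\Big(\frac A2+\frac Cb\Big)\|Su\|_1,
\]
with $C$ independent of $A$. So \eqref{eq:cone} holds for $A$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
We use two results of \cite{BISG}, both valid under our assumptions on
$G$ and $\Gamma$.

Their Theorem A states that $\Gamma$ has local spectral gap on $G$ with
respect to any relatively compact measurable set with non-empty
interior. It gives a finite subset of $\Gamma$ whose uniform law $\kappa$
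satisfies \eqref{eq:lsg}. We enlarge this subset so that it is symmetric
and contains the identity. Then $\kappa$ is expanding.

Their Corollary C, applied to $G/P$, gives the following. In any
neighborhood of the identity there is a finitely supported symmetric
probability measure $\kappa_0$ on $\Gamma$ such that
$\|\pi_0(\kappa_0)u\|\leq\|u\|/2$ for all $u$ orthogonal to some
finite-dimensional subspace of $L^2(m)$. We choose the neighborhood so
that $J_g\geq0.9$ on it. Approximating an orthonormal basis of the
subspace by bounded functions, we get
\[
  \|\pi_0(\kappa_0)u\|\leq0.51\|u\|+C\|u\|_1,\qquad u\in L^2(m).
\]

Set $\mu_*=\frac{19}{20}\kappa_0+\frac1{20}\kappa$. Then
$\mu_n\geq0.9\,\kappa_0$. If $S$ is $\pi_0(\mu_n)$ or its adjoint and
$u\geq0$, it follows that
\[
  \|Su\|\leq0.56\|u\|+C\|u\|_1,\qquad\|Su\|_1\geq0.81\|u\|_1.
\]
So $S$ maps $\calC_a$ into $\calC_{0.7a+C}$ for every $a$. Since
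$2\cdot0.7^3<1$, assumption \eqref{eq:cone} holds with $r=3$ and $A$
large. Also $\mu_{k,k+3}\geq c\kappa^{*3}\geq c_0\kappa$, and
\eqref{eq:moment} is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quenched}]
By Theorem~\ref{thm:main},
\[
  \log\P_\mu(X_n\in U)=\log Z_n-\frac d2\log n+O(1),
\]
with a non-random bound, for all $n$ beyond a non-random threshold. Let
$Z_{n,n+k}=\scal{S_{n,n+k}1}1$. Apply \eqref{eq:profiles} to the sequence
of laws and to its shift by $n$. Uniform positivity gives
\[
  Z_{n+k}=\scal{S_{n,n+k}1}{S_{0,n}^*1}\asymp Z_nZ_{n,n+k},
  \qquad n,k\geq n_0.
\]
The numbers $b_n=\E\log Z_n$ are finite, because $Z_n\asymp\rho_{0,q}$.
By stationarity, $|b_{n+k}-b_n-b_k|\leq C$ for $n,k\geq n_0$. Fekete's
lemma, applied to $b_n+C$ and to $C-b_n$, gives $b_n=-\chi n+O(1)$.
\end{proof}

\appendix

\section{Comparison with the affine group}\label{sec:affine}

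We show that Corollary~\ref{cor:quenched} has no analogue on the affine
group of the line. Fix $\beta\in[0,1/2]$. The environment is a sequence
$(\eta_k)$ of independent uniform signs, and $\P_\eta$, $\E_\eta$ refer
to conditioning on it. Let $N_k,N_k'$ be independent standard Gaussian
variables, independent of the environment. We set
\[
  g_k(x)=e^{\beta\eta_k+N_k}x+N_k',\qquad X_n=g_1\circ\cdots\circ g_n.
\]
Let $U$ be the set of maps $x\mapsto e^ax+b$ with $|a|,|b|\leq1$.

For independent Brownian motions $B$ and $B'$, define $\gamma(\beta)$ by
\[
  \P(B_s+1\geq\beta B_s',\ s\leq t\mid B')=t^{-\gamma(\beta)+o(1)}
  \quad\text{a.s.}
\]
By \cite[Theorem 1.1]{MM18}, this exponent exists, and
$\gamma(\beta)>\gamma(0)=1/2$ for $\beta>0$. Put
$\zeta=2\gamma(\beta)+1/2$. Thus $\zeta=3/2$ for $\beta=0$, and
$\zeta>3/2$ otherwise.

\begin{proposition}
We have $\log\P_\eta(X_n\in U)/\log n\to-\zeta$ in probability.
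\end{proposition}

\begin{proof}
Let $Y_n=\sum_{k=1}^n(\beta\eta_k+N_k)$ and
$V_n=\sum_{k=0}^{n-1}e^{2Y_k}\geq1$. Given $(Y_k)$, the translation part
of $X_n$ is a centered Gaussian variable with variance $V_n$. Hence
\[
  \P_\eta(X_n\in U)\asymp\E_\eta\big[V_n^{-1/2};\,|Y_n|\leq1\big].
\]
We use the quenched ballot theorem \cite[Theorem 3.3]{MM19}. Our $Y$ is
the walk associated there with a branching random walk having standard
Gaussian displacements and one to three children, with mean number
$e^{1/2-\beta\eta_k}$ at generation $k$. For any fixed $b,\epsilon>0$,
that theorem gives, with probability tending to $1$,
\begin{align}
  \P_\eta\big(Y_n\geq-1,\ Y_j\leq b\log n\text{ for }j\leq n\big)
  &\leq n^{-\zeta+\epsilon},\label{eq:ballotup}\\
  \P_\eta\big(Y_n\geq0,\ Y_j\leq b\log n-\min(j,n-j)^{1/3}
  \text{ for }j\leq n\big)&\geq n^{-\zeta-\epsilon}.\label{eq:ballotlow}
\end{align}
If $Y_j>\zeta\log n$ for some $j<n$, then $V_n^{-1/2}\leq n^{-\zeta}$.
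So \eqref{eq:ballotup} with $b=\zeta$ gives the upper bound.

For the lower bound, let $s=\lceil b\log n\rceil$, and impose the event
in \eqref{eq:ballotlow} at time $n-s$. On this event,
$0\leq Y_{n-s}\leq s$. Require in addition that
\[
  |Y_{n-s+i}-(1-i/s)Y_{n-s}|\leq1\qquad\text{for }1\leq i\leq s.
\]
Given the previous ones, each of these constraints has probability at
least an absolute constant $c>0$. Together they ensure that $|Y_n|\leq1$
and $V_n=O(n^{2b}\log n)$. Therefore, with probability tending to $1$,
$\P_\eta(X_n\in U)\geq n^{-\zeta-2\epsilon-Cb}$, where $C$ is an absolute
constant. Since $b$ and $\epsilon$ are arbitrary, the result follows.
\end{proof}

\end{document}
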